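\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Hearing the Shape of an Outer Billiard Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Lang{\mathcal{L}}

\begin{document}
\maketitle

\begin{abstract}
The language of a convex polygon is the set of finite sequences of
vertices used by its outer billiards orbits. We prove that the language
determines the polygon up to affine equivalence, except possibly when the
polygon is quasi-rational and has at least three pairs of parallel sides.
In every case, the language determines the difference body up to linear
equivalence. We also prove, with no exceptions, that two polygonal outer
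billiards are conjugate by an orientation preserving homeomorphism of the
plane if and only if the polygons are affinely equivalent.
\end{abstract}

\section{Introduction}

\subsection{Background}

{\it Outer billiards\/} moves a point outside a convex polygon by
reflecting it through the vertex at which one of its two support lines
touches the polygon. Moser [{\bf M}] drew attention to the stability of
such systems. All orbits are bounded for the class of
{\it quasi-rational\/} polygons, which contains the lattice polygons and
the regular polygons. See [{\bf VS}], [{\bf Ko}] and [{\bf GS}].
Irrational kites, in contrast, have unbounded orbits [{\bf S1}].

Recording the vertices used by the orbits, one gets a language. Gutkin and
Tabachnikov [{\bf GT}] bounded its complexity, and Bedaride and Cassaigne
[{\bf BC}] described it for several regular polygons. As is noted in
[{\bf BC}], affinely equivalent polygons have the same language. This
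paper is about the converse. Does the language determine the polygon?

The corresponding question for ordinary billiards has been answered.
Bobok and Troubetzkoy [{\bf BT}] obtained partial results, and
[{\bf CCDLO}] shows how to recover the angles of a table from its bounce
sequences. Duchin, Erlandsson, Leininger and Sadanand [{\bf DELS}] proved
that the bounce sequences determine a polygon up to similarity, unless it
is right-angled, in which case they determine it up to affine equivalence.
See [{\bf ELS}] for hyperbolic polygons. The last two papers work with
geodesics on cone surfaces, a tool which outer billiards does not provide.
We know of no earlier rigidity theorem of this kind for outer billiards.

\subsection{The Language}

Let $P$ be a convex polygon with vertices $v_1,...,v_n$, listed
counterclockwise, with indices mod $n$. Let $e_i=v_{i+1}-v_i$ and let
$U_i$ be the open cone spanned by $e_{i-1}$ and $e_i$. The outer billiards
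map $T_P$ is defined on the disjoint cones $C_i=v_i-U_i$ by
\begin{equation}
T_P(v_i-u)=v_i+u, \hskip 30pt u \in U_i.
\end{equation}
The {\it language\/} $\Lang(P)$ is the set of words $i_1...i_m$ for which
some point $x$ satisfies $T_P^{t-1}(x) \in C_{i_t}$ for $t=1,...,m$.

Throughout the paper $Q$ is a second convex polygon, and we put primes on
the objects associated to $Q$. We call $P$ and $Q$ {\it affinely
equivalent\/} if an orientation preserving affine map carries $v_i$ to
$v_i'$ for all $i$. The {\it difference body\/} of $P$ is the centrally
symmetric polygon
$$K(P)=\{x-y|\ x,y \in P\}.$$
We recall the definition of quasi-rationality in \S \ref{data}.

\subsection{Rigidity}

\begin{theorem}[Main]
Suppose that $\Lang(P)=\Lang(Q)$.
\begin{enumerate}
\item Some orientation preserving linear map carries $K(P)$ to $K(Q)$ and
carries each $e_i$ to a positive multiple of $e_i'$.
\item If $P$ is not quasi-rational, then $P$ and $Q$ are affinely
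equivalent.
\item If $P$ has at most two pairs of parallel sides, then $P$ and $Q$ are
affinely equivalent.
\end{enumerate}
\end{theorem}

There is no further hypothesis on $Q$. Here are some special cases.

\begin{corollary}
Every convex polygon without parallel sides is determined by its language,
up to affine equivalence. So is every convex quadrilateral and every
convex pentagon. Two centrally symmetric convex polygons have the same
language if and only if they are affinely equivalent.
\end{corollary}

Say that $T_P$ and $T_Q$ are {\it topologically conjugate\/} if there is
an orientation preserving homeomorphism $h$ of the plane which carries the
domain of $T_P$ onto the domain of $T_Q$ and satisfies
$h \circ T_P=T_Q \circ h$.

\begin{theorem}
\label{conj}
$T_P$ and $T_Q$ are topologically conjugate if and only if $P$ and $Q$ are
affinely equivalent after a cyclic relabeling of the vertices.
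\end{theorem}

\noindent
{\bf Remarks:\/} \newline
(i) The Main Theorem leaves one case undecided. If $P$ is quasi-rational
and has $q \geq 3$ pairs of parallel sides, we recover the sum of the two
lengths in each pair, but not the individual lengths. This confines $Q$,
up to affine equivalence, to an explicit family of dimension $q-2$. See
\S \ref{finish}.
\newline
(ii) The proof of the Main Theorem only uses words which occur far from
the polygon.

\subsection{The Method}

Far from the polygon, an itinerary consists of long runs in which two
letters alternate. The lengths of these runs are governed by two lists of
numbers, $\lambda_k$ and $\tau_k$, which together determine the polygon.
The $\lambda_k$ are proportional to the run lengths, so they are easy to
recover. The $\tau_k$ are the side lengths in a certain norm. They affect
the run lengths only through bounded corrections, and the problem is to
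recover them from these corrections.

When two of the $\lambda_k$ have irrational ratio, one run can serve as an
arbitrarily fine ruler for measuring the others. For a quasi-rational
polygon there is no such ruler. In this case we follow the orbits on the
two sides of a singular line of $P$, and we compare the orbits of $Q$
which have the same itineraries. The mean gap between these orbits of $Q$
can be computed in two ways. One computation gives a difference of side
lengths, and the other gives $0$.

This averaging is modeled on the Sah--Arnoux--Fathi invariant of an
interval exchange, and on the dynamic Hadwiger invariants with which
Belyi, Kanel-Belov, Rukhovich and Timorin [{\bf BKRT}] found aperiodic
orbits for regular polygons. Here we pair lengths in one system with
displacements in another, and neither system is assumed to be periodic.
Most of the work goes into the singular orbits which never become singular
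again.

\subsection{Organization}

In \S 2 we encode the distant orbits by chains of points in strips,
recover the $\lambda_k$, and prove Theorem \ref{conj}.

In \S 3 we treat polygons which are not quasi-rational.

In \S 4 we treat quasi-rational polygons and finish the Main Theorem,
assuming one result, the Vanishing Lemma.

In \S 5 we prove the Vanishing Lemma.

\section{Chains}

\subsection{The Data of a Polygon}
\label{data}

The constructions in \S \ref{data}--\ref{far} are a version of the
standard description of distant orbits by strips. See [{\bf VS}],
[{\bf Ko}], [{\bf GS}] and [{\bf S2}]. We give the details because we need
exact formulas, and because we allow parallel sides.

We write $[x,y]=\det(x,y)$, and we use the norm
$$\|z\|=\max_{\kappa \in K(P)}[\kappa,z].$$
When $z$ lies in the closure of $U_i$, the vertex $v_i$ maximizes
$[\cdot,z]$ on $P$.

There are $2n$ {\it signed sides\/} $\pm e_i$. List them in the clockwise
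order of their directions, as a $2n$-periodic sequence $E_k$, $k \in \Z$.
When $+e_i$ and $-e_j$ point in the same direction, we speak of a
{\it tie\/}, and we list $+e_i$ first. Write
$$E_k=\tau_k p_k, \hskip 30pt \tau_k=\|E_k\|.$$
Note that $p_{k+n}=-p_k$.

If $p_{k-1} \not = p_k$, the open sector between these vectors has the
form $U_b \cap (-U_f)$, and we set $\kappa_k=v_b-v_f$. These points are
the vertices of $K(P)$. When we rotate clockwise past $+e_i$, the index
$b$ drops from $i+1$ to $i$. When we rotate past $-e_j$, the index $f$
drops from $j+1$ to $j$. Hence
\begin{equation}
\label{kappa}
\kappa_{k+1}=\kappa_k-\tau_k p_k.
\end{equation}
When $p_k=p_{k+1}$, we take this equation as the definition of
$\kappa_{k+1}$. For all $k$,
\begin{equation}
\label{unit}
[\kappa_k,p_{k-1}]=[\kappa_k,p_k]=1.
\end{equation}
Therefore
\begin{equation}
\label{pee}
p_k=p_{k-1}+\lambda_k \kappa_k, \hskip 30pt
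\lambda_k=[p_k,p_{k-1}] \geq 0.
\end{equation}
We have $\lambda_{k+n}=\lambda_k$, and $\lambda_k$ vanishes exactly at the
ties. The polygon $P$ is {\it quasi-rational\/} if the ratio of any two
positive $\lambda_k$ is rational.

A linear map of determinant $1$ changes neither $\lambda_k$ nor $\tau_k$.
Dilation by $s$ multiplies each $\lambda_k$ by $s^{-2}$.

\subsection{Chains and Codes}

Define the open strips
$$\Sigma_k=\{Z \in \R^2|\ -1<[Z,p_k]<1\}.$$
A {\it chain\/} is a sequence of points $Z_k \in \Sigma_k$, indexed by an
interval of integers, such that
\begin{equation}
\label{chain}
Z_k=Z_{k-1}+a_k\kappa_k.
\end{equation}
Here $a_k$ must be an even integer if $E_{k-1}$ and $E_k$ have the same
sign, and an odd integer otherwise. We call the sequence $(a_k)$ the
{\it code\/} of the chain.

By Equation \ref{unit}, the vector $2\kappa_k$ spans the width of both
$\Sigma_{k-1}$ and $\Sigma_k$. So, one point of a chain determines all the
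others. Every point of $\Sigma_k$ outside a countable union of lines lies
on a bi-infinite chain.

Write $Z_k=\rho_kp_k+\sigma_k\kappa_k$, so that $\rho_k=[\kappa_k,Z_k]$
and $\sigma_k=[Z_k,p_k]$. Any points related by Equation \ref{chain},
whether or not they lie in the strips, satisfy
\begin{equation}
\label{rec}
\rho_{k+1}=\rho_k+\tau_k\sigma_k, \hskip 30pt
\sigma_k=\sigma_{k-1}+a_k-\lambda_k\rho_k.
\end{equation}
This follows from Equations \ref{kappa}--\ref{pee}.

Suppose that $s\lambda_k$ is an even integer for every index $k$ in the
code of a chain $(Z_k)$. Then $(Z_k+sp_k)$ is a chain with code
$(a_k+s\lambda_k)$. We call this the {\it shift\/} by $s$.

\subsection{Distant Orbits}
\label{far}

Each word of $\Lang(P)$ is realized on an open set, and hence by a
bi-infinite orbit $(x_t)$. We write $x_{t-1}=v_{i_t}-u_t$ and
$x_t=v_{i_t}+u_t$, and we set
$$z_t=(-1)^tu_t.$$
We call the time $t$ a {\it switch\/} if $i_{t-1} \not = i_{t+1}$. When
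$(i_{t-1},i_{t+1})=(i+1,i)$, we say that the switch has {\it type\/}
$+e_i$ for $t$ odd and type $-e_i$ for $t$ even.

\begin{lemma}
\label{orbit}
Fix $m$. Suppose that $r=\|z_0\|$ is sufficiently large. Then, for $m$
switches on either side of time $0$, the switches occur at times $t_k$
and have types $E_k$, where $k$ runs over consecutive integers. The
numbers $a_k=t_k-t_{k-1}$ form the code of a chain, and
\begin{equation}
\label{runs}
\rho_k=r+O(1), \hskip 30pt a_k=\lambda_k r+O(1).
\end{equation}
The times $t_k$ increase, except that $a_k=\pm 1$ at a tie. Conversely,
the code of any chain of length $m$ with $\rho_k$ sufficiently large
arises from an orbit in this way. The constants depend only on $P$ and
$m$.
\end{lemma}

\startproof
We have $z_t \in U_{i_t}$ for $t$ even and $z_t \in -U_{i_t}$ for $t$ odd.
Since $u_t+u_{t+1}=v_{i_{t+1}}-v_{i_t}$, we get
$$z_{t+1}-z_t=v_b-v_f.$$
Here $b$ and $f$ are the letters at the even and the odd member of
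$\{t,t+1\}$ respectively. These steps are bounded, and the extremal
property of $v_b$ and $v_f$ gives $[z_{t+1},z_t]=\|z_t\|+O(1)$. So, while
$z_t$ is large, it turns clockwise through small angles.

Inside the sector between $p_{k-1}$ and $p_k$ the step is $\kappa_k$. In
this sector, and also near the ray through $p_k$, each step raises
$[z_t,p_k]$ by exactly $1$. The letters at even times change just when the
even points pass a ray through some $+e_i$. The letters at odd times
change just when the odd points pass a ray through some $-e_j$. Thus,
passing $E_k$ produces one switch. Its time $t_k$ is the unique time
during the passage which has the appropriate parity and satisfies
$|[z_{t_k},p_k]|<1$. At a tie, the two switches occur at consecutive
times, in either order.

We set $Z_k=z_{t_k}$, except at a tie with $t_{k+1}=t_k-1$. There we set
$$Z_k=z_{t_k-1}+\kappa_k, \hskip 30pt Z_{k+1}=z_{t_k}-\kappa_{k+2}.$$
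In this case $z_{t_k}-z_{t_k-1}=\kappa_k-E_{k+1}$, and so
$Z_{k+1}=Z_k-\kappa_{k+1}$. The modification does not change the values of
$[\cdot,p_k]$. In all cases, then, $(Z_k)$ is a chain with code
$t_k-t_{k-1}$.

In the sector before $p_k$ we have $\|z_t\|=[\kappa_k,z_t]=\rho_k+O(1)$.
By Equation \ref{rec}, the number $\rho_k$ changes by a bounded amount at
each switch. So $z_t$ does remain large for $m$ switches in both
directions, and Equation \ref{runs} follows from Equation \ref{rec}.

For the converse, translate the chain slightly to make it generic, and
extend it if necessary so that its first index $k$ has $\lambda_k>0$.
Choose $t_k$ of the appropriate parity, and take the orbit with
$z_{t_k-3}=Z_k-3\kappa_k$. The chain of this orbit contains $Z_k$, and
therefore it is the given chain.
\endproof

\begin{lemma}[Transfer]
Suppose that $\Lang(P)=\Lang(Q)$. Then the signed sides of $P$ and $Q$
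occur in the same order, with the same ties. After dilating $Q$, we have
$\lambda_k'=\lambda_k$ for all $k$. For each $m$, the code of a chain of
length $m$ for one polygon, with $\rho_k$ sufficiently large, is also the
code of a chain for the other.
\end{lemma}

\startproof
Take a piece of an orbit of $P$ with a fixed number of switches, at least
$4n$, and with $r$ very large. Realize the same word by an orbit of $Q$.
The word has a long stretch without switches. Along this stretch $z_t'$
moves by a constant nonzero step, so some $z_t'$ is very large. Hence
Lemma \ref{orbit} applies to both orbits.

The times and types of the switches can be read from the word. The ties
are the places where $a_k$ is not large. So, the order, the ties, and the
code are the same for $Q$ as for $P$. Finally,
$\lambda_kr=\lambda_k'r'+O(1)$ for all $k$. Letting $r \to \infty$, we see
that the sequences $(\lambda_k)$ and $(\lambda'_k)$ are proportional.
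\endproof

From now on, whenever $\Lang(P)=\Lang(Q)$, we index the signed sides in
the same way for both polygons and normalize so that
$\lambda'_k=\lambda_k$.

\subsection{Reconstruction}

The {\it total length\/} in the direction $p_k$ is $\tau_k$ if $E_k$ is
not part of a tie. Otherwise it is the sum of the two values of $\tau$ at
the tie.

\begin{lemma}[Reconstruction]
Suppose that $\Lang(P)=\Lang(Q)$ and that the total lengths of $P$ and $Q$
agree in every direction. Then a linear map of determinant $1$ carries
$K(P)$ to $K(Q)$ and each $p_k$ to $p_k'$. If $\tau_k=\tau_k'$ for all
$k$, then $P$ and $Q$ are affinely equivalent.
\end{lemma}

\startproof
Choose $j$ with $\lambda_j>0$. The linear map carrying $(\kappa_j,p_j)$ to
$(\kappa_j',p_j')$ has determinant $1$. By Equations \ref{kappa} and
\ref{pee} and induction, it carries $p_k$ to $p_k'$ for all $k$, and
$\kappa_k$ to $\kappa_k'$ whenever $\lambda_k>0$. This gives the first
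statement. If $\tau_k=\tau_k'$ for all $k$, the map carries each $e_i$ to
$e_i'$.
\endproof

\subsection{Proof of Theorem \ref{conj}}

An affine equivalence is a conjugacy. Conversely, let $h$ be a conjugacy.
Then $h$ carries the cones $C_i$ to the cones of $Q$, and it carries $P$
to $Q$. The closure of $C_i$ meets $P$ in the side joining $v_{i-1}$ to
$v_i$. Since $h$ preserves orientation, we can relabel cyclically so that
$h(v_i)=v_i'$ and $h(C_i)=C_i'$. Then $\Lang(P)=\Lang(Q)$, and we
normalize as above.

The ray $\{v_i-se_i|\ s \geq 0\}$ lies in the closures of both $C_i$ and
$C_{i+1}$. For $x$ on this ray, continuity gives
$$h(2v_i-x)=2v_i'-h(x), \hskip 30pt h(2v_{i+1}-x)=2v_{i+1}'-h(x).$$
Applying the first equation to $x-2e_i$ and comparing with the second, we
get $h(x-2e_i)=h(x)-2e_i'$. Hence
$$h(v_i-2Ne_i)=v_i'-2Ne_i', \hskip 30pt N=1,2,3,...$$
Let $E_k=e_i$. Take a point with a bi-infinite orbit very near
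$v_i-2Ne_i$. This point and its image under $h$ have the same itinerary.
For any fixed $l$ with $\lambda_l>0$, Equation \ref{runs} gives
$$2N\tau_k\lambda_l=2N\tau_k'\lambda_l+O(1).$$
So, corresponding sides have equal norms, and the Reconstruction Lemma
applies.
\endproof

\section{The Irrational Case}

\subsection{The Ruler Lemma}

In this chapter we assume that $\Lang(P)=\Lang(Q)$.

\begin{lemma}[Ruler]
Suppose that $r \geq 1$ and $\lambda_0,\lambda_r>0$. Suppose that
$\lambda_1,...,\lambda_r$ are rational multiples of $\lambda_r$ and that
$\lambda_0$ is not. Then $\tau_k=\tau_k'$ for $0 \leq k<r$.
\end{lemma}

Since $\lambda_n=\lambda_0$, the hypothesis forces $r \leq n-1$. Suppose
that the lemma fails, and let $k$ be the first index where it fails.
Interchanging the polygons if necessary, we have $\tau_k<\tau_k'$. Apply a
linear map of determinant $1$ to $Q$ so that
$(\kappa'_0,p'_0)=(\kappa_0,p_0)$. Then $p'_l=p_l$ for $-1 \leq l \leq k$
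and $\kappa'_l=\kappa_l$ for $0 \leq l \leq k$. Define
$$\phi(Z)=[Z,p_{-1}].$$
We first find a code on which $\phi$ tells the polygons apart. Then we
show that the language can measure $\phi$.

\subsection{A Corner}

Let $m$ be the first index greater than $k$ with $\lambda_m>0$. Then
$m \in \{k+1,k+2\}$ and $m \leq r$.

\begin{lemma}
\label{corner}
There is a $P$-chain $Z_0,...,Z_m$ and some $\eta \in (0,1)$ such that
every $Q$-chain with the same code satisfies
$\phi(Z_0')<\phi(Z_0)-\eta$.
\end{lemma}

\startproof
Choose any $a_m$ of the correct parity. If $m=k+2$, also set $a_{k+1}=-1$.
This parity is correct because tied sides have opposite signs. Define the
affine function
$$g(Y)=\bigg[Y+\sum_{l=k+1}^m a_l\kappa_l,\ p_m\bigg],$$
and define $g'$ likewise, using the same integers. Equation \ref{rec},
with $\sigma_k=1$, gives
$$g(\kappa_k+\rho p_k)=1+\sum_{l=k+1}^m a_l-\lambda_m(\rho+\tau_k).$$
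When $m=k+2$, the number $\tau_{k+1}$ does not appear because
$\sigma_{k+1}=0$. The formula for $g'$ is the same, with $\tau_k'$ in
place of $\tau_k$. Let $Y_P$ and $Y_Q$ be the points of the line
$[Y,p_k]=1$ at which $g=-1$ and $g'=-1$ respectively. Then
$$Y_P-Y_Q=(\tau_k'-\tau_k)p_k.$$

Consider the wedge
$$W=\{Y|\ [Y,p_k]<1,\ g(Y)>-1\}=\{Y_P-sp_k-tp_m|\ s,t>0\},$$
and the corresponding wedge $W'$, with vertex $Y_Q$. Recall that
$\lambda_0,\lambda_m>0$, that $m \leq n-1$, and that $p_{n-1}=-p_{-1}$.
Hence $\phi(p_k)>0$ and $\phi(p_m') \geq 0$. It follows that
$\phi(Y_P)>\phi(Y_Q)$, and that $\phi<\phi(Y_Q)$ on $W'$.

Choose a generic point $Z_k \in W$ near $Y_P$, and choose $\eta \in (0,1)$
with $\phi(Z_k)>\phi(Y_Q)+\eta$. Going forwards from $Z_k$ we get a chain
with code $a_{k+1},...,a_m$. Going backwards we get some code
$a_1,...,a_k$. Any $Q$-chain with the combined code has $Z_k' \in W'$ and
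$Z_k'-Z_0'=Z_k-Z_0$. The inequality follows.
\endproof

\subsection{Reading the Ruler}

Now we prove the Ruler Lemma. Choose $s_0>0$ so that $s_0\lambda_l$ is an
even integer for $l=1,...,m$. Then $s_0\lambda_0$ is irrational, and its
positive multiples are dense mod $2$. So, we can find an arbitrarily large
multiple $s$ of $s_0$, and an integer $a_0$ of the correct parity, such
that
\begin{equation}
\label{window}
-1<\phi(Z_0)+s\lambda_0-a_0<-1+\eta.
\end{equation}
Shift the chain from Lemma \ref{corner} by $s$. We have
$\phi(p_0)=\lambda_0$ and $\phi(\kappa_0)=1$. So, Equation \ref{window}
says that $Z_0+sp_0-a_0\kappa_0 \in \Sigma_{-1}$. Thus
$$a_0,\ a_1+s\lambda_1,\ ...,\ a_m+s\lambda_m$$
is the code of a $P$-chain. When $s$ is large, the Transfer Lemma gives a
$Q$-chain $X_{-1},...,X_m$ with this code. Shifting $X_0,...,X_m$ by $-s$
and applying Lemma \ref{corner}, we get
$$\phi(X_{-1})=\phi(X_0)-a_0<\phi(Z_0)-\eta+s\lambda_0-a_0<-1.$$
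This contradicts $X_{-1} \in \Sigma'_{-1}$.
\endproof

\begin{corollary}
\label{irr}
If $P$ is not quasi-rational, then $P$ and $Q$ are affinely equivalent.
\end{corollary}

\startproof
Divide the sequence of positive $\lambda_k$ into maximal blocks of
consecutive, mutually commensurable terms. These blocks are finite, since
the sequence is periodic and $P$ is not quasi-rational. Let $i<j$ be the
last indices of two consecutive blocks. After reindexing, the Ruler Lemma
gives $\tau_k=\tau_k'$ for $i \leq k<j$. These intervals cover $\Z$, so
the Reconstruction Lemma applies.
\endproof

\section{The Quasi-Rational Case}

\subsection{One-Sided Chains}

In this chapter and the next, $P$ is quasi-rational and
$\Lang(P)=\Lang(Q)$. We dilate both polygons so that every $\lambda_k$ is
an even integer. Now we can shift any chain by any integer, and thereby
make $\rho_k$ as large as we like. So, by the Transfer Lemma,
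{\it the finite chains of $P$ and $Q$ have exactly the same codes.\/}

Fix an index $j$, and set $p=p_j$ and $p'=p_j'$. Our goal is to show that
the total lengths in this direction agree. Define
$$J=\{k \in \Z|\ p_k=\pm p\},$$
and choose a vector $\nu$ with $[\nu,p]=1$.

A {\it weak chain\/} is defined like a chain, but with closed strips. We
call a bi-infinite weak chain {\it positive\/} if
\begin{itemize}
\item $Z_k \in \Sigma_k$ for each $k \not \in J$, and
\item for each $k \in J$, we have $Z_k+s\nu \in \Sigma_k$ for all small
$s>0$.
\end{itemize}
We define {\it negative\/} in the same way, using $-\nu$. We call both
kinds {\it one-sided chains\/}, and we call $\nu$ or $-\nu$ the
{\it inward vector\/} accordingly. The next lemma follows from the
definition, together with the fact that one point determines a chain.

\begin{lemma}
\label{push}
Let $(Z_k)$ be a one-sided chain and let $I$ be a finite interval of
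indices. Suppose that $u$ is sufficiently small and is the sum of a
multiple of $p$ and a positive multiple of the inward vector. Then
$(Z_k+u)$ is a chain on $I$. Hence, any chain on $I$ through one of the
points $Z_k+u$ has the same code as $(Z_k)$.
\end{lemma}

For $k \in J$ and $\rho \in \R$, let $A_k(\rho)$ and $B_k(\rho)$ be the
one-sided chains whose $k$th points are, respectively,
$$\rho p_k+\kappa_k, \hskip 30pt \rho p_k-\kappa_k.$$
These points lie on the two boundary lines of $\Sigma_k$, so the two
chains have opposite signs. The chains exist and are unique unless they
land on $\partial \Sigma_l$ for some $l \not \in J$. This happens only for
countably many $\rho$, and we ignore these values.

\subsection{Shadows and Seams}

Let $Z$ be a one-sided $P$-chain. The {\it cell\/} of $Z$ is the set of
bi-infinite weak $Q$-chains having the same code as $Z$. These weak chains
are translates of each other. If we identify them with their $k$th points,
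for any fixed $k$, then the cell is a compact convex subset of the plane.
It is nonempty by compactness, because each finite piece of the code is
realized by a $Q$-chain.

If $Z$ is positive, take the face of the cell on which $[\cdot,p']$ is
smallest. If $Z$ is negative, take the face on which $[\cdot,p']$ is
largest. This face is a point or a segment. We call its midpoint the
{\it shadow\/} of $Z$. Thus, the shadow is a weak $Q$-chain with the same
code as $Z$. The construction commutes with integer shifts and with
reindexing by $2n$.

Suppose that a positive and a negative chain agree at some index. A
{\it seam\/} is their common part, on the largest interval around this
index on which they agree. A seam is an ordinary chain. If the interval is
$k<i<l$, we say that the seam {\it begins\/} at $k$ and {\it ends\/} at
$l$. We allow $k=-\infty$ and $l=\infty$.

At a finite beginning or end, the index lies in $J$ and the two one-sided
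chains sit on opposite boundary lines of the strip. If the seam ends at
$k$, their $k$th points differ by $2\kappa_k$. If it begins at $k$, their
$k$th points differ by $2\kappa_{k+1}=2\kappa_k-2\tau_kp_k$. So, we have
the following parametrizations.
\begin{itemize}
\item The seams ending at $k$ come from the pairs $A_k(\rho)$,
$B_k(\rho)$.
\item The seams beginning at $k$ come from the pairs $A_k(\rho)$,
$B_k(\rho+2\tau_k)$.
\end{itemize}
Each such pair does agree at the adjacent index. Indeed, if that index
belongs to $J$, then we are at a tie and $\sigma=0$ there.

The {\it jump\/} of a seam is the $i$th point of the shadow of the
positive chain minus the $i$th point of the shadow of the negative chain.
Here $i$ is any index of the seam. The choice of $i$ does not matter,
because the two shadows take equal steps along the seam. Let $D_k^+(\rho)$
and $D_k^-(\rho)$ be the jumps of the seams which begin and end at $k$
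respectively, parametrized as above. Both functions have period $1$.

\subsection{The Mean Jump}

\begin{lemma}
\label{mean}
For each $k \in J$,
$$\int_0^1 \big(D_k^+(\rho)-D_k^-(\rho)\big)\,d\rho=2(\tau_k-\tau_k')\,p'.$$
\end{lemma}

\startproof
Let $\alpha(\rho)$ and $\beta(\rho)$ be the $k$th points of the shadows of
$A_k(\rho)$ and $B_k(\rho)$. Each finite piece of the code is a step
function of $\rho$. So, the cells are decreasing limits of compact sets
which are step functions of $\rho$. Hence $\alpha$ and $\beta$ are
measurable and locally bounded. Moreover,
$\beta(\rho+1)=\beta(\rho)+p_k'$.

Write $p_k=\epsilon p$, so that $p_k'=\epsilon p'$. The chain $B_k$ is
positive exactly when $\epsilon=1$. For a seam ending at $k$, the entry
$a_k$ is larger by $2$ for $A_k$ than for $B_k$. For a seam beginning at
$k$, the entry $a_{k+1}$ is larger by $2$ for $B_k$ than for $A_k$.
Computing the jumps at the indices $k-1$ and $k+1$, we get
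\begin{align}
\epsilon D_k^-(\rho)&=\beta(\rho)-\alpha(\rho)+2\kappa_k', \nonumber\\
\epsilon D_k^+(\rho)&=\beta(\rho+2\tau_k)-\alpha(\rho)+2\kappa_{k+1}'.
\label{jump}
\end{align}
Therefore
$$\epsilon\big(D_k^+(\rho)-D_k^-(\rho)\big)=
\beta(\rho+2\tau_k)-\beta(\rho)-2\tau_k'p_k'.$$
Since $\beta(\rho)-\rho p_k'$ has period $1$, the right hand side has mean
$2(\tau_k-\tau_k')p_k'$.
\endproof

We prove the next result in \S 5.

\begin{lemma}[Vanishing]
Let $k \in J$. Then $D_k^+(\rho)=0$ for almost every $\rho$ such that the
seam beginning at $k$ is infinite. Likewise, $D_k^-(\rho)=0$ for almost
every $\rho$ such that the seam ending at $k$ is infinite.
\end{lemma}

\begin{corollary}
\label{total}
The total lengths of $P$ and $Q$ agree in every direction.
\end{corollary}

\startproof
Sum Lemma \ref{mean} over the classes of $J$ mod $2n$. On the right we get
$4p'$ times the difference of the total lengths in the direction $p$.

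On the left, the infinite seams contribute nothing, by the Vanishing
Lemma. Consider the finite seams, up to integer shifts and reindexing by
$2n$. Each has one beginning and one end, and each of these is a point of
the union of circles $(J/2n\Z) \times (\R/\Z)$. The map from beginnings to
ends is a bijection, once we discard a countable set. It is a local
isometry, because a finite seam can be slid a little in the direction $p$
without changing its code. Hence it preserves length. A seam has the same
jump at its beginning as at its end, so the contributions of the finite
seams cancel.
\endproof

\subsection{Proof of the Main Theorem}
\label{finish}

When $P$ is not quasi-rational, everything follows from Corollary
\ref{irr}. When $P$ is quasi-rational, Statement 1 follows from Corollary
\ref{total} and the Reconstruction Lemma.

For Statement 3, use the linear map from the Reconstruction Lemma to
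arrange that $p_k=p_k'$ for all $k$. If $e_i$ is parallel to no other
side, then $e_i'=e_i$. If $e_i$ and $e_j$ are parallel, then
$e_i'-e_j'=e_i-e_j$. In this case the vector
$$d=e_i'-e_i=e_j'-e_j$$
is parallel to $e_i$. Let $d_1,...,d_q$ be the vectors which arise from
the $q$ pairs of parallel sides. Since both polygons close up,
$$d_1+...+d_q=0.$$
These vectors lie on distinct lines through the origin. If $q \leq 2$ they
all vanish, and $Q$ is a translate of $P$. If $q \geq 3$ the solutions
form a space of dimension $q-2$, which is the family mentioned in the
introduction.
\endproof

\section{Proof of the Vanishing Lemma}

\subsection{Futures}

We treat the seams beginning at $k$. The argument for the seams ending at
$k$ is the same, with the order of the indices reversed and with
$\kappa_k$ in place of $\kappa_{k+1}$.

Let $L$ be the line $[\cdot,p_k]=1$ and let $L'$ be the line
$[\cdot,p_k']=1$. Set
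$$Y(\rho)=\rho p_k+\kappa_k \in L.$$
Let $S$ be the set of $\rho$ for which the seam beginning at $k$ is
infinite. Given $\rho \in S$, we write $A=A_k(\rho)$ and
$B=B_k(\rho+2\tau_k)$. The {\it future\/} of $\rho$ is the part
$(a_l)_{l>k}$ of the code of $A$. Say that a point $X \in \R^2$
{\it follows\/} this future if
\begin{equation}
\label{follow}
X+\sum_{i=k+1}^l a_i\kappa_i \in \Sigma_l \hskip 20pt
{\rm for\ all\ } l>k.
\end{equation}
A point follows at most one future, and $Y(\rho)$ follows the future of
$\rho$.

Let $F(\rho)$ be the compact convex set defined by Equation \ref{follow}
with closed strips. If $X \in F(\rho)$, then every point of the segment
from $Y(\rho)$ to $X$, except perhaps $X$, follows the future of $\rho$.
Define $F'(\rho)$ using the same integers $a_l$, but with the vectors and
closed strips of $Q$.

Let $C_A$ be the cell of $A$, viewed at the index $k$. Let $C_B$ be the
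cell of $B$, viewed at the index $k$ and then translated by
$2\kappa'_{k+1}$. Both sets lie in $F'(\rho)$, and they lie in opposite
closed half-planes bounded by $L'$. By Equation \ref{jump}, the jump
$D_k^+(\rho)$ is, up to sign, the difference between the midpoints of the
faces of $C_A$ and $C_B$ nearest to $L'$. So, it suffices to prove that
\begin{equation}
\label{match}
C_A \cap L'=C_B \cap L' \not = \emptyset
\end{equation}
for almost all $\rho \in S$. We do this by considering the possible shapes
of $F(\rho)$.

\subsection{Futures which Leave the Line}

\begin{lemma}
\label{thin}
$F(\rho) \subset L$ for almost all $\rho \in S$.
\end{lemma}

\startproof
The rule $Z_k \to Z_{k+2n}$ gives an invertible area preserving map of the
cylinder $\Sigma_k/\Z p_k$, defined almost everywhere. This cylinder has
finite area. Let $G$ be the set of points whose chains satisfy
$\sigma_{k+2nN}<\sigma_k$ for all $N \geq 1$. The first return map to $G$
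preserves area and strictly decreases the bounded function $\sigma_k$.
Hence $G$ has area $0$. The same goes for the set $G^*$ defined by the
opposite inequalities.

Let $L_h$ be the line $[\cdot,p_k]=1-h$. Let $H$ be the set of points
which follow the future of some $\rho \in S$ and lie on some $L_h$ with
$0<|h|<1$. Suppose that $X \in H \cap L_h$. At the indices $k+2nN$, the
points in Equation \ref{follow} have the same values of $\sigma$ as the
seam does, less $h$. These values therefore lie in $(-1-h,1-h)$. If $h>0$,
this says that $X$ projects into $G$. If $h<0$, it says that
$X-2\kappa_{k+1}$ projects into $G^*$. Hence $H$ has area $0$.

Suppose that the lemma is false. Then there is some $h$ with $0<|h|<1$,
and a set $S_0 \subset S$ of positive outer measure, such that for each
$\rho \in S_0$ some point $X(\rho) \in L_h$ follows the future of $\rho$.
The segments from $Y(\rho)$ to $X(\rho)$ are pairwise disjoint. Otherwise
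two of them would follow the same future, and the interior of their convex
hull would be a nonempty open subset of $H$.

So, the points $X(\rho)$ occur in the same order as the points $Y(\rho)$.
For $0<s<1/2$, the map
$$Y(\rho) \to (1-s)Y(\rho)+sX(\rho)$$
therefore shrinks distances by a factor of at most $2$. Hence $H$ meets
$L_{sh}$ in a set of positive outer length for every such $s$. This
contradicts Fubini's Theorem.
\endproof

\subsection{The Case of a Point}

\begin{lemma}
\label{point}
Equation \ref{match} holds for all but countably many of the $\rho \in S$
for which $F(\rho)$ is a single point.
\end{lemma}

\startproof
We first show that $F'(\rho)=C_A \cup C_B$. Let $y \in F'(\rho)$. Let
$O_N$ be the set of points which satisfy the $Q$-version of Equation
\ref{follow} for $k<l \leq N$. This is an intersection of finitely many
open strips, and it is nonempty because $P$ and $Q$ have the same finite
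codes. Hence $y$ lies in its closure. Choose generic points $y_N \in O_N$
converging to $y$. The point $y_N+a_{k+1}\kappa'_{k+1}$ is the $(k+1)$st
point of a bi-infinite $Q$-chain. Let $W^N$ be a $P$-chain on $[-N,N]$
with the same code.

The code of $W^N$ agrees with the future of $\rho$ from $k+2$ to $N$.
Since $F(\rho)$ is a single point, $W^N_{k+1}$ converges to the $(k+1)$st
point of the seam. The difference between these two points is not a
multiple of $p$, because $W^N$ extends to the index $k$ and the seam does
not. Passing to a subsequence, we can assume that the difference always
points to the inward side of $A$, or always points to the inward side of
$B$. In the first case, Lemma \ref{push} says that the code of $W^N$
converges to the code of $A$, and so $y \in C_A$. In the second case
$y \in C_B$.

Since $F'(\rho)$ is connected, the nonempty closed sets $C_A$ and $C_B$
meet. They can only meet on $L'$. So, Equation \ref{match} holds if
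$F'(\rho) \cap L'$ is a single point.

It remains to show that $F'(\rho) \cap L'$ is a nontrivial segment for
only countably many of our $\rho$. Fix a countable dense subset of $L'$
consisting of points $\rho' p_k'+\kappa_k'$ for which the one-sided
$Q$-chains $A_k'(\rho')$ and $B_k'(\rho'+2\tau_k')$ exist. A nontrivial
segment $F'(\rho) \cap L'$ contains one of these points, $y$. For each
$N$, the point $y$ is a limit of points of $O_N-L'$. By Lemma \ref{push},
applied to $Q$, the future of $\rho$ is one of two sequences determined by
$y$. So, only countably many futures arise. Finally, when $F(\rho)$ is a
single point, the future determines $\rho$.
\endproof

\subsection{The Case of a Segment}

The next lemma adapts the classical argument that the infinite orbits of
an interval exchange are recurrent. Compare [{\bf Ke}].

\begin{lemma}
\label{recur}
Suppose that $F(\rho)$ is a segment of $L$ having $Y(\rho)$ in its
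relative interior. Let $Z$ be either $A$ or $B$, and let $(b_i)$ be its
code. For each $M$, there is a multiple $N>M$ of $2n$ and an integer $s$
such that
$$b_{i+N}=b_i+s\lambda_i, \hskip 30pt k-M<i \leq k+M.$$
\end{lemma}

\startproof
For each $l>k$, the closure of $\Sigma_l$ contains a segment of fixed
length, parallel to $p$ and centered at $Z_l$. Hence there is some $c>0$
such that $Z_l$ is more than $c$ away from $\partial \Sigma_l$ whenever
$l>k$ and $l \not \in J$.

Let $\mu$ be the inward vector of $Z$. For $l>k$ and $l \in J$, define
$\delta_l>0$ by the condition $Z_l+\delta_l\mu \in \partial \Sigma_l$. If
these numbers had a positive lower bound, then $F(\rho)$ would contain
$Y(\rho)+t\mu$ for small $t>0$. This is not the case. So, there are
infinitely many {\it records\/}, meaning indices $l$ at which $\delta_l$
is smaller than all of its predecessors.

Infinitely many records are congruent mod $2n$, and the closure of
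$\Sigma_l$ is compact mod $\Z p_l$. So, we can find records $l>k+M$ and
$l+N$, where $N>M$ is a multiple of $2n$, such that
$$Z_{l+N}=Z_l+u+sp_l.$$
Here $s \in \Z$ and $u$ is as small as we like. Modulo multiples of $p$,
we have $u=\delta\mu$, where
$$\delta=\delta_l-\delta_{l+N} \in (0,\delta_l).$$

We claim that $Z_i+u \in \Sigma_i$ for $k-M \leq i \leq l$, provided that
$u$ is small in terms of $M$ and $c$. For $i \leq k$ this is Lemma
\ref{push}. For $i>k$ and $i \not \in J$, it holds because $|u|<c$. For
$i>k$ and $i \in J$, it holds because $0<\delta<\delta_l \leq \delta_i$.

Thus $(Z_i+u+sp_i)$ is a chain on $[k-M,l]$. The sequence $(Z_{i+N})$ is
also a chain on this interval, because it is part of the seam. The two
chains have the same last point, so they coincide. Comparing their codes,
we get the result.
\endproof

\begin{corollary}
\label{segment}
Under the hypothesis of Lemma \ref{recur}, Equation \ref{match} holds.
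\end{corollary}

\startproof
Each $y \in F'(\rho)$ determines a weak $Q$-chain $(y_i)_{i>k}$ with the
code of the seam. Apply Lemma \ref{recur} to $A$. The points
$$y_{i+N}-sp_i', \hskip 30pt k-M \leq i \leq k+M,$$
form a weak $Q$-chain whose code agrees with that of $A$. The $k$th point
of this weak chain is $y+w_M$, where $w_M$ does not depend on $y$.

So, $F'(\rho)+w_M$ lies in the set of $k$th points of all such weak
chains. As $M \to \infty$, these compact sets decrease to $C_A$. Letting
$w$ be a limit point of the $w_M$, we get
$$F'(\rho)+w \subset C_A \subset F'(\rho).$$
Since $F'(\rho)$ is compact and nonempty, $w=0$. Hence $C_A=F'(\rho)$. The
same argument gives $C_B=F'(\rho)$. The sets $C_A$ and $C_B$ lie on
opposite sides of $L'$, so both lie in $L'$. Equation \ref{match} follows.
\endproof

\subsection{The End of the Proof}

By Lemma \ref{thin}, for almost every $\rho \in S$ the set $F(\rho)$ is a
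point or a nontrivial segment of $L$. Lemma \ref{point} handles the
points. Segments which come from different futures have disjoint relative
interiors, because each interior point follows the corresponding future.
So, there are only countably many segments, and $Y(\rho)$ is an endpoint
of one for only countably many $\rho$. Corollary \ref{segment} handles the
remaining values. Hence Equation \ref{match} holds for almost all
$\rho \in S$. This proves the Vanishing Lemma, and completes the proof of
the Main Theorem.
\endproof

\section{References}

\noindent
[{\bf BC}] N. Bedaride and J. Cassaigne, {\it Outer billiard outside
regular polygons\/}, arXiv:0912.5263.

\medskip\noindent
[{\bf BKRT}] A. Belyi, A. Kanel-Belov, Ph. Rukhovich and V. Timorin,
{\it Aperiodic points for outer billiards\/}, arXiv:2311.09643.

\medskip\noindent
[{\bf BT}] J. Bobok and S. Troubetzkoy, {\it Code \& order in polygonal
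billiards\/}, arXiv:1102.4220.

\medskip\noindent
[{\bf CCDLO}] A. Calderon, S. Coles, D. Davis, J. Lanier and A. Oliveira,
{\it How to hear the shape of a billiard table\/}, arXiv:1806.09644.

\medskip\noindent
[{\bf DELS}] M. Duchin, V. Erlandsson, C. J. Leininger and C. Sadanand,
{\it You can hear the shape of a billiard table: Symbolic dynamics and
rigidity for flat surfaces\/}, arXiv:1804.05690.

\medskip\noindent
[{\bf ELS}] V. Erlandsson, C. J. Leininger and C. Sadanand,
{\it Hyperbolic cone metrics and billiards\/}, arXiv:2104.12176.

\medskip\noindent
[{\bf GS}] E. Gutkin and N. Sim\'anyi, {\it Dual polygonal billiards and
necklace dynamics\/}, Comm. Math. Phys. {\bf 143} (1992) 431--449.

\medskip\noindent
[{\bf GT}] E. Gutkin and S. Tabachnikov, {\it Complexity of piecewise
convex transformations in two dimensions, with applications to polygonal
billiards\/}, arXiv:math/0412335.

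\medskip\noindent
[{\bf Ke}] M. Keane, {\it Interval exchange transformations\/}, Math. Z.
{\bf 141} (1975) 25--31.

\medskip\noindent
[{\bf Ko}] R. Ko{\l}odziej, {\it The antibilliard outside a polygon\/},
Bull. Polish Acad. Sci. Math. {\bf 37} (1989) 163--168.

\medskip\noindent
[{\bf M}] J. Moser, {\it Is the solar system stable?\/}, Math.
Intelligencer {\bf 1} (1978) 65--71.

\medskip\noindent
[{\bf S1}] R. E. Schwartz, {\it Outer Billiards on Kites\/}, Annals of
Mathematics Studies {\bf 171}, Princeton University Press (2009).

\medskip\noindent
[{\bf S2}] R. E. Schwartz, {\it Outer billiards and the pinwheel map\/},
arXiv:1004.3025.

\medskip\noindent
[{\bf VS}] F. Vivaldi and A. V. Shaidenko, {\it Global stability of a
class of discontinuous dual billiards\/}, Comm. Math. Phys. {\bf 110}
(1987) 625--640.

\end{document}
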